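# Adaptive estimation of population size histories from recombining genomes; a logarithmic minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the past size of a population can be estimated from linked sequence data. We observe the mutations carried by $n$ genomes of length $L$, whose local genealogies follow the sequentially Markov coalescent (SMC or SMC′). For histories of Hölder regularity $\beta>0$, the minimax error on a fixed time interval is of order $(\log L)^{-\beta}$. The constant in the lower bound does not depend on $n$, and the bound persists when all breakpoints and all local tree topologies are revealed. Thus neither linkage nor a larger sample removes the logarithmic barrier that Terhorst and Song found for the frequency spectrum of unlinked sites. For each $n$, the rate is attained by a penalized projection estimator that satisfies an oracle inequality. It uses neither $\beta$ nor the exact recombination rate.

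*AMS subject classifications.* Primary 62G05, 62G20; secondary 92D10, 60J76.

*Key words.* Sequentially Markov coalescent, model selection, oracle inequality, minimax risk, adaptive estimation, genome analysis.

## 1. Introduction

The genomes of a few living individuals carry a record of the past size of their population. Lineages merge quickly when the population is small, and the number of mutations separating two lineages reflects the age of their common ancestor. Recombination changes the genealogy along a chromosome. A long sequence therefore displays many dependent genealogies, each visible only through the mutations that fall on it.

The usual model for these data is the sequentially Markov coalescent of McVean and Cardin [12], or its refinement SMC′ [11]. Both are Markov approximations of Hudson's coalescent with recombination [6]. Widely used procedures such as PSMC [10], MSMC [16] and SMC++ [18] estimate the population size history by fitting this model or a simplification of it.

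The statistical theory has mostly dealt with other kinds of data. For the frequency spectrum, Myers, Fefferman and Patterson [13] showed that oscillating histories can be unidentifiable, while Bhaskar and Song [2] proved identifiability in piecewise parametric families. The closest result to ours is due to Terhorst and Song [19]. For populations that have undergone a bottleneck, they proved that the minimax error of estimators based on the spectrum of $s$ independent sites is at least of order $1/\log s$, whatever the sample size. Other limits have been obtained when coalescence times are observed exactly [7, 8], and for mixtures of subpopulations sampled at independent loci [9].

The frequency spectrum discards linkage, which is the information that the procedures above are designed to exploit. Does the full sequence allow a polynomial rate? To our knowledge, neither a minimax lower bound nor a nonparametric rate of convergence was known for these data. We answer the question negatively and find the exact rate.

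Our estimator resembles the one introduced by Reynaud-Bouret and Schbath [14] for Hawkes processes, and its penalized selection step is modelled on theirs. In both, events along the DNA are treated as a point process, from which one builds a least-squares contrast. The contrast is minimized over linear spaces, a penalty selects the space, and adaptivity of the clipped estimator follows from an oracle inequality. In [14] the intensity is linear in the unknown function and depends on the observed past. Here it is driven by a hidden genealogy. We obtain a contrast by extrapolating observable averages analytically to the case where the genealogy does not move.

For the lower bound, we deform the time axis. This shifts the phase of an oscillating history while changing the other rates analytically. The main difficulty is to apply the deformation independently on short pieces of the sequence, with bounds that are uniform in $n$.

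Several ingredients are borrowed. Log-periodic functions are the classical obstruction to Laplace inversion [3]. Projection from noisy moments appears in [5], and recovery of a history from a distribution of coalescence times in [4]. We also use the Lyapunov method for Poincaré inequalities [1] and weak Poincaré inequalities [15].

Section 2 defines the model and the estimator. Section 3 states the main results, and Section 4 derives the minimax rate. Section 5 contains the technical statements behind them. The remaining proofs are in Section 6.

## 2. Framework

Fix $0<\underline\lambda<\overline\lambda$ and an interval $I=(a,b)$ with $0<a<b<\infty$. A *history* is a measurable function $\lambda:[0,\infty)\to[\underline\lambda,\overline\lambda]$. The value $\lambda(t)$ is the rate at which two lineages merge at time $t$ before the present, that is, the inverse of the effective population size. We write $\Lambda(t)=\int_0^t\lambda$. The norms of $L^2(0,\infty)$ and $L^2(I)$ are $\|\cdot\|$ and $\|\cdot\|_I$.

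### 2.1. The sequentially Markov coalescent

A tree $\tau$ is a binary genealogy of $n\ge2$ labelled leaves placed at height $0$. Its root has height $H=H(\tau)$. The number of lineages at height $t$ is $A(t)$, with $A(t)=1$ above the root. Let $\pi$ be the law of Kingman's coalescent with history $\lambda$. Its density is

$$
\prod_{\text{node heights }t}\lambda(t)\ \exp\Big(-\int_0^\infty\binom{A(t)}2\lambda(t)\,dt\Big).\tag{2.1}
$$

A *move* cuts a branch at a height $u$ and deletes the segment between $u$ and the upper end $p$ of that branch. Let $A^-(t)\ge1$ be the number of lineages at height $t>u$ that are ancestral to the leaves not below the cut. The freed lineage is attached to one of them at a height $t>u$. For each choice of the branch and of the receiving lineage, the rate per unit of sequence length is

$$
q=\rho\,\lambda(t)\exp\Big(-\int_u^tA^-\lambda-\chi\int_u^{t\wedge p}\lambda\Big)\,du\,dt.\tag{2.2}
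$$

Here $\rho>0$ is the recombination rate. The SMC corresponds to $\chi=0$ and the SMC′ to $\chi=1$. All our results hold for both values. We write $q(\tau,d\tau')$ for this kernel, keeping $u$ as a mark of the move. Its total mass $Q(\tau)$ is at most $\rho nH(\tau)$.

Let $\mathcal F_u$ be generated by the part of the tree below $u$. Condition on $\mathcal F_u$, choose a lineage at height $u$, and condition also on the genealogy of the other lineages. By (2.1), the point where the chosen lineage joins them has density $\lambda(t)\exp(-\int_u^tA^-\lambda)$ on each receiving lineage. A move therefore resamples this point from its conditional law and accepts the result with a probability that is symmetric in $p$ and $t$.

Hence the generator is $\mathcal L=\rho\int_0^\infty\mathcal L_u\,du$, where $\mathcal L_u$ proposes to resample each lineage at rate one and is reversible for $\pi(\cdot\mid\mathcal F_u)$. If $\mathcal E_u$ is the conditional Dirichlet form of $\mathcal L_u$, then

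$$
\mathcal E(f):=\frac12\int\pi(d\tau)q(\tau,d\tau')\big(f(\tau')-f(\tau)\big)^2=\rho\int_0^\infty\mathbb E[\mathcal E_u(f)]\,du.\tag{2.3}
$$

Let $(\tau_x)_{x\ge0}$ be the process started from $\pi$. It is stationary, and it does not explode because $\mathbb EQ<\infty$. Given this process, mutations form a Poisson process with intensity $\theta\,dx$ times the length measure on the branches of $\tau_x$. We observe the position of each mutation in $[0,L]$ and the set of leaves that carry it. The rate $\theta>0$, which fixes the unit of time, is known. For $\rho$, only an upper bound $\overline\rho$ is known.

### 2.2. Projection estimators

Let $N$ be the point process of the mutations carried by leaf 1. Given the trees, it is Poisson with intensity $\theta H(\tau_x)$. Let $G$ be the distribution function of a sum of independent exponential variables with rates $\binom k2$, $2\le k\le n$. The height $H$ has distribution function $G\circ\Lambda$ and density

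$$
s=(G'\circ\Lambda)\,\lambda.\tag{2.4}
$$

We first estimate $s$. Since $\|f-s\|^2-\|s\|^2=\|f\|^2-2\mathbb Ef(H)$, a contrast on sums of exponentials requires an estimate of $\Psi(z)=\mathbb Ee^{-zH}$.

For $z>0$ and $w\ge1/\theta$, put $x=zw$ and $J=\lfloor L/x\rfloor$, and define

$$
\hat F(z,w)=\frac1J\sum_{k=1}^J\Big(1-\frac1{\theta w}\Big)^{N((k-1)x,kx]}.
$$

Its expectation is

$$
F(z,w)=\mathbb E\exp\Big(-\frac1w\int_0^{zw}H(\tau_x)\,dx\Big).\tag{2.5}
$$

The value we need is $\Psi(z)=F(z,0+)$, outside the observable range. To reach it, set

$$
\kappa=(2n\overline\rho)^{-1/2},\qquad \zeta(\xi)=\frac{2\kappa}{\pi}\log\frac{1+\xi}{1-\xi}.
$$

Let $\xi_0\in(0,1)$ solve $\zeta(\xi_0)^2=1/\theta$, and put

$$
\xi_*=\frac{1+\xi_0}2,\qquad \Gamma=\frac{4e}{1-\xi_0},\qquad D=\Big\lceil\frac{\log L}{4\log\Gamma}\Big\rceil,\qquad \alpha=\frac{\log(1/\xi_*)}{4\log\Gamma}<\frac1{10}.
$$

For $1\le j\le D$, let $\xi_j=\xi_0+j(\xi_*-\xi_0)/D$ and $w_j=\zeta(\xi_j)^2$. Finally, let

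$$
\Pi(\xi)=\prod_{j=1}^D\frac{\xi-\xi_j}{1-\xi_j\xi},\qquad c_j=-\frac{\Pi(0)}{\xi_j\Pi'(\xi_j)},\qquad \hat\Psi(z)=\sum_{j=1}^Dc_j\hat F(z,w_j).\tag{2.6}
$$

A *model* is a pair of integers $m=(i,K)$ with $1\le i,K\le\log L$. It is associated with the space $S_m$ spanned by the functions $e^{-jt/i}$, $1\le j\le K$. For $f=\sum_ja_je^{-jt/i}$, define the contrast

$$
\gamma_L(f)=\|f\|^2-2\sum_ja_j\hat\Psi(j/i).
$$

The projection estimator $\hat s_m$ minimizes $\gamma_L$ on $S_m$. We denote by $s_m$ the orthogonal projection of $s$ on $S_m$.

### 2.3. Penalized projection estimator

Put $\eta=2L^{-\alpha}$ and $\operatorname{pen}(i,K)=3\eta\,144^K$. Let $\hat m$ minimize $\gamma_L(\hat s_m)+\operatorname{pen}(m)$, and set $\tilde s=\hat s_{\hat m}$.

For $t\in I$, let $\tilde S(t)$ be $\int_0^t\tilde s$ clipped to $[G(\underline\lambda a),G(\overline\lambda b)]$. Our estimator is

$$
\tilde\lambda(t)=\frac{\tilde s(t)}{G'(G^{-1}(\tilde S(t)))}\quad\text{clipped to }[\underline\lambda,\overline\lambda].\tag{2.7}
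$$

Below, $c$ and $C$ are positive constants whose values may change from line to line.

## 3. Main results

We begin with the risk of the estimator.

**Theorem 1.** *There are constants $C$ and $L_0$, depending only on $\underline\lambda,\overline\lambda,a,b,\theta,\rho,\overline\rho$ and $n$, such that for every history and every $L\ge L_0$,*

$$
\mathbb E\|\tilde\lambda-\lambda\|_I^2\le C\min_m\big[\|s-s_m\|^2+\operatorname{pen}(m)\big].
$$

The penalty grows exponentially with the dimension, so only about $\log L$ coefficients can be used. The next theorem shows that this limitation belongs to the problem.

The *extended observation* consists of the mutations in $[0,L]$, the positions of all moves in $[0,L]$, and the labelled topology of each $\tau_x$, $x\le L$, together with the order of its nodes.

Fix $\beta>0$. Put $y=(t-a)/(b-a)$ and, for $\omega\ge1$,

$$
\varphi_\omega(t)=\big(y(1-y)\big)^\beta\cos\Big(\omega\log\frac y{1-y}\Big)\quad\text{on }I,\qquad\varphi_\omega=0\quad\text{elsewhere}.
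$$

Let $\lambda_0=(\underline\lambda+\overline\lambda)/2$ and consider the two histories

$$
\lambda^\pm=\lambda_0(1\pm\varepsilon\varphi_\omega),\qquad0<\varepsilon\le\min\Big(\frac12,\frac{\overline\lambda-\underline\lambda}{\overline\lambda+\underline\lambda}\Big).\tag{3.1}
$$

**Theorem 2.** *Let $\mathbb P^\pm$ be the laws of the extended observation under $\lambda^\pm$. There are constants $c,C$, depending only on $\underline\lambda,\overline\lambda,a,b,\theta,\rho$ and $\beta$, such that*

$$
d_{\rm TV}(\mathbb P^+,\mathbb P^-)\le C(1+L)e^{-c\omega}
$$

*for all $n\ge2$, $L>0$, $\omega\ge1$ and all $\varepsilon$ as in (3.1).*

The amplitude $\varepsilon$ need not tend to zero. Even fluctuations of fixed size cannot be located in time once their frequency exceeds a constant times $\log L$. Since the topologies are given, the theorem also applies to methods that first reconstruct the local trees and then date them, such as [17].

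## 4. Minimax properties

Let $\ell=\lceil\beta\rceil-1$ and $R>0$. Let $\mathcal H_{\beta,R}$ be the set of $\ell$ times differentiable histories such that $|\lambda^{(j)}|\le R$ for $1\le j\le\ell$ and

$$
|\lambda^{(\ell)}(t)-\lambda^{(\ell)}(t')|\le R|t-t'|^{\beta-\ell}\qquad\text{for all }t,t'\ge0.
$$

**Theorem 3.** *Let $\beta,R>0$.*

*(i) There are constants $c,L_1$, independent of $n$, such that for all $n\ge2$ and $L\ge L_1$,*

$$
\inf_{\hat\lambda}\ \sup_{\lambda\in\mathcal H_{\beta,R}}\mathbb E\|\hat\lambda-\lambda\|_I^2\ge c(\log L)^{-2\beta}.
$$

*The infimum is over all estimators based on the extended observation, even with $\rho$ known.*

*(ii) For every $n$ there are constants $C,L_2$ such that for $L\ge L_2$,*

$$
\sup_{\lambda\in\mathcal H_{\beta,R}}\mathbb E\|\tilde\lambda-\lambda\|_I^2\le C(\log L)^{-2\beta}.
$$

The estimator depends on neither $\beta$ nor $R$, so it is adaptive minimax for all regularities.

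**Proof.** (i) Let $d(t)$ be the distance from $t$ to the complement of $I$. On $I$ we have $|\varphi_\omega^{(j)}|\le C_j\omega^jd^{\beta-j}$ for all $j\ge0$. To compare $\varphi_\omega^{(\ell)}(t)$ and $\varphi_\omega^{(\ell)}(t')$, use this bound with $j=\ell$ when $|t-t'|\ge\max(d(t),d(t'))/(2\omega)$, and with $j=\ell+1$ otherwise. The resulting Hölder constant is at most $C\omega^\beta$. Hence $\lambda^\pm\in\mathcal H_{\beta,R}$ for $\varepsilon=c\omega^{-\beta}$.

By the Riemann–Lebesgue lemma, $\|\lambda^+-\lambda^-\|_I\ge c\varepsilon$ for large $\omega$. Take $\omega=C\log L$, with $C$ so large that Theorem 2 gives $d_{\rm TV}\le1/2$. Le Cam's two-point inequality then bounds the minimax risk from below by $\|\lambda^+-\lambda^-\|_I^2/16$.

(ii) The function $G'$ is a linear combination of the exponentials $e^{-\binom k2x}$, $2\le k\le n$. By (2.4), the derivatives of $s$ up to order $\ell$, and the Hölder constant of $s^{(\ell)}$ on $[t,\infty)$, are $O(e^{-\underline\lambda t})$.

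Fix an integer $i\ge(\beta+1)/\underline\lambda$ and put $g(u)=s(-i\log u)/u$. Then $|g^{(j)}(u)|\le Cu^{\beta-j}$ for $j\le\ell$, and the Hölder constant of $g^{(\ell)}$ on $[u/2,u]$ is bounded. So $g$ is $\beta$-Hölder on $[0,1]$. Jackson's theorem provides a polynomial $P$ of degree less than $K$ with $\|g-P\|_\infty\le CK^{-\beta}$. The function $e^{-t/i}P(e^{-t/i})$ belongs to $S_{(i,K)}$, and therefore

$$
\|s-s_{(i,K)}\|^2\le CK^{-2\beta}.
$$

Apply Theorem 1 with $K=\lfloor\alpha\log L/(2\log144)\rfloor$, for which the penalty is at most $6L^{-\alpha/2}$. ∎

## 5. Technical results

### 5.1. Control of the contrast

Very short trees move slowly, but a polynomial decay of correlations is enough for us.

**Proposition 1.** *There is a constant $C$, depending only on $\underline\lambda,\overline\lambda,\rho$ and $n$, such that for all $f,g$ with values in $[0,1]$ and all $x>0$,*

$$
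|\operatorname{Cov}(f(\tau_0),g(\tau_x))|\le C/x.
$$

The bias of the extrapolation is small uniformly in $z$.

**Proposition 2.** *For every history and every $z>0$,*

$$
\Big|\Psi(z)-\sum_{j=1}^Dc_jF(z,w_j)\Big|\le\xi_*^D\le L^{-\alpha},\qquad\sum_{j=1}^D|c_j|\le\Gamma^D\le\Gamma L^{1/4}.
$$

### 5.2. Returns to short trees

Let $\Sigma=\{\tau:H(\tau)<a\}$. A tree in $\Sigma$ does not reach the interval on which $\lambda^+$ and $\lambda^-$ differ. The following inequality expresses that the process returns quickly to $\Sigma$. It is the source of the uniformity in $n$.

**Proposition 3.** *There is a constant $C$, depending only on $\underline\lambda,\overline\lambda,\rho$ and $a$, such that for every $n$, every history and every $f\in L^2(\pi)$,*

$$
\mathbb E[A(a)f^2]\le C\big(\mathcal E(f)+\mathbb E[\mathbf 1_\Sigma f^2]\big).
$$

Add to the model an independent Poisson process of rate one on $[0,\infty)$. Call one of its points $x$ a *renewal* if $\tau_x\in\Sigma$. The renewals divide the process of trees, moves and mutations into *blocks*, the first of which starts at $0$.

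The *record* of a block is obtained by replacing each height that lies in $I$ by its rank among such heights in the block. Everything else is kept. In particular, the record contains the final tree, and it contains the initial tree when that tree belongs to $\Sigma$.

**Proposition 4.** *Under $\lambda^\pm$, the blocks are almost surely finite. The laws $\mathbb Q^\pm$ of the first record satisfy $d_{\rm TV}(\mathbb Q^+,\mathbb Q^-)\le Ce^{-c\omega}$, with constants as in Theorem 2.*

**Proof of Theorem 2.** The successive records form a Markov chain, and those of the blocks that meet $[0,L]$ determine the extended observation. Let $\delta(\tau)$ be the total variation distance between the two laws of a record started from $\tau\in\Sigma$.

Couple the two chains optimally, one record at a time, until they first differ. This gives

$$
d_{\rm TV}(\mathbb P^+,\mathbb P^-)\le d_{\rm TV}(\mathbb Q^+,\mathbb Q^-)+\mathbb E^+\sum_{\text{renewals }x\le L}\delta(\tau_x).
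$$

By stationarity, the last term equals $L\int_\Sigma\delta\,d\pi^+$. Formula (2.1) shows that $\pi^+$ and $\pi^-$ agree on $\Sigma$. Since an initial tree in $\Sigma$ is recorded, $\int_\Sigma\delta\,d\pi^+\le d_{\rm TV}(\mathbb Q^+,\mathbb Q^-)$. Proposition 4 concludes the proof. ∎

## 6. Proofs

### 6.1. Two lemmas on the tree process

**Lemma 1.** *For every $M$ there is a constant $C_M$, depending only on $M,\underline\lambda,\overline\lambda$, such that for all $u>0$,*

$$
\operatorname{Var}(f\mid\mathcal F_u)\le C_M\,\mathcal E_u(f)\qquad\text{on }\{A(u)\le M\}.
$$

**Proof.** Condition on $\mathcal F_u$ and number the lineages $1,\dots,k$, where $2\le k\le M$. Run $\mathcal L_u$ for one unit of time. With probability $e^{-k}/(k-1)!$, the proposals are exactly those of $2,\dots,k$, in this order.

By (2.2), lineage $j$ is attached to the lineage of 1 at $t_j\in(u,u+1)$ with density at least $\underline\lambda e^{-k\overline\lambda}$. The later moves do not change the coalescence time of $1$ and $j$. The final tree is thus determined by $t_2,\dots,t_k$, whatever the initial tree was.

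This is a Doeblin minorization, with a constant $c_M>0$. Under the semigroup, bounded centred functions decay like $(1-c_M)^x$. Since $\mathcal L_u$ is self-adjoint, its spectral gap is at least $-\log(1-c_M)$. ∎

**Lemma 2.** *From any tree and for any $v>0$, the total rate of the moves with $u<v<t$ is at most $\rho(v+1/\underline\lambda)$.*

**Proof.** Since $A^-\ge A-1$, this rate is at most

$$
\rho\int_0^v\big((A(u)-1)+1\big)\exp\Big(-\underline\lambda\int_u^v(A-1)\Big)du.
$$

The term containing $A(u)-1$ contributes at most $\rho/\underline\lambda$, and the other at most $\rho v$. ∎

### 6.2. Proofs of Propositions 1 and 2

**Proof of Proposition 1.** The quantity $\mathbb E\operatorname{Var}(f\mid\mathcal F_u)$ is nonincreasing in $u$. By (2.3) and Lemma 1 with $M=n$,

$$
\mathcal E(f)\ge c\,u\,\mathbb E\operatorname{Var}(f\mid\mathcal F_u)\qquad\text{for all }u>0.
$$

The variable $\mathbb E[f\mid\mathcal F_u]$ is constant on $\{A(u)=n\}$. For $f$ with values in $[0,1]$, its variance is therefore at most $\pi(A(u)<n)\le\binom n2\overline\lambda u$. Taking $u=\operatorname{Var}f/(2\binom n2\overline\lambda)$ gives $\mathcal E(f)\ge c(\operatorname{Var}f)^2$.

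Let $P_x$ be the semigroup and $V(x)=\operatorname{Var}(P_xf)$. Then $V'=-2\mathcal E(P_xf)\le-2cV^2$, so $V(x)\le1/(2cx)$. By reversibility, the covariance to be bounded is $\operatorname{Cov}_\pi(P_{x/2}f,P_{x/2}g)$. The Cauchy–Schwarz inequality gives the result. ∎

**Proof of Proposition 2.** Rescale the interval $[0,zw]$ to $[0,1]$ in (2.5), and expand in the number of moves:

$$
F(z,w)=\sum_{k\ge0}(zw)^k\int\pi(d\tau^0)\prod_{j=1}^kq(\tau^{j-1},d\tau^j)\int_{0<x_1<\dots<x_k<1}e^{-z\int_0^1(H+wQ)(\tau_x)dx}\,dx_1\cdots dx_k.
$$

Here $\tau_x=\tau^j$ between $x_j$ and $x_{j+1}$. At $w=0$, the series equals $\Psi(z)$.

Now let $w$ be complex with $|w|-\operatorname{Re}w<1/(n\overline\rho)$. Since $Q\le n\overline\rho H$, we have $H+(\operatorname{Re}w)Q\ge|w|Q$. The modulus of the $k$th term is then at most the probability of exactly $k$ moves in $[0,z|w|]$. Thus the series defines an analytic function bounded by one in this region.

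For $w=\zeta^2$ we have $|w|-\operatorname{Re}w=2(\operatorname{Im}\zeta)^2$. The map $\zeta(\cdot)$ sends the unit disc onto the strip $|\operatorname{Im}\zeta|<\kappa$. Consequently $\Phi(\xi)=F(z,\zeta(\xi)^2)$ is analytic and bounded by one on the disc.

Apply the residue theorem to $\Phi(\xi)/(\xi\Pi(\xi))$ on circles whose radius tends to one. Since $|\Pi|=1$ on the unit circle,

$$
\Big|\Phi(0)-\sum_jc_j\Phi(\xi_j)\Big|\le|\Pi(0)|\le\xi_*^D.
$$

With $h=(\xi_*-\xi_0)/D$, we also have $|\Pi'(\xi_j)|\ge h^{D-1}(j-1)!(D-j)!$ and $|\Pi(0)/\xi_j|\le1$. Hence

$$
\sum_j|c_j|\le\frac{(2/h)^{D-1}}{(D-1)!}\le\Big(\frac{2e}{\xi_*-\xi_0}\Big)^D=\Gamma^D.
$$

The bounds in terms of $L$ follow from the definitions of $D$ and $\alpha$. ∎

### 6.3. Proof of Theorem 1

*The favourable event.* Let $z=j/i$, with $1\le i,j\le\log L$, and let $w$ be one of $w_1,\dots,w_D$. The window length $x=zw$ lies between $c/\log L$ and $C\log L$.

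By the Markov property and Proposition 1, two terms of $\hat F(z,w)$ separated by $k\ge1$ windows have covariance at most $C/(kx)$. Therefore

$$
\operatorname{Var}\hat F(z,w)\le\frac CJ\Big(1+\frac{1+\log J}x\Big)\le\frac{C\log L}L.
$$

By Proposition 2, $\hat\Psi(z)$ has bias at most $L^{-\alpha}$ and variance at most $CL^{-1/2}\log L$. Let $\Omega$ be the event that $|\hat\Psi(z)-\Psi(z)|\le\eta$ for all these values of $z$. Chebyshev's inequality and a union bound give

$$
\mathbb P(\Omega^c)\le C(\log L)^3L^{2\alpha-1/2}\le CL^{-1/4}.
$$

*Coefficients.* Write $f\in S_{(i,K)}$ as $P(e^{-t/i})$, where $P(u)=\sum_{j=1}^Ka_ju^j$. Then $\|f\|^2\ge\int_0^1P^2$. The coefficients of the $k$th orthonormal Legendre polynomial on $[0,1]$ have absolute sum at most $\sqrt{2k+1}\,6^k$. Expanding $P$ in this basis gives

$$
\sum_j|a_j|\le(K+1)6^K\|f\|\le12^K\|f\|.
$$

Put $\nu(f)=\sum_ja_j(\hat\Psi-\Psi)(j/i)$ and $d_m=\eta12^K$. Then

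$$
\gamma_L(f)=\|f-s\|^2-\|s\|^2-2\nu(f),
$$

and on $\Omega$ we have $|\nu(f)|\le d_m\|f\|$ for all $f\in S_m$.

*The oracle inequality.* By the definition of $\hat m$, on $\Omega$ and for every $m$,

$$
\|\tilde s-s\|^2\le\|s_m-s\|^2+\operatorname{pen}(m)-\operatorname{pen}(\hat m)+2d_{\hat m}\big(\|\tilde s-s\|+\|s\|\big)+2d_m\|s\|.
$$

We use the inequalities $2d\|\tilde s-s\|\le\frac12\|\tilde s-s\|^2+2d^2$ and $2d\|s\|\le d^2/\eta+\eta\|s\|^2$. Since $\operatorname{pen}(m)=3d_m^2/\eta$, and $\eta\le1$ for large $L$, they give

$$
\tfrac12\|\tilde s-s\|^2\le\|s_m-s\|^2+\tfrac43\operatorname{pen}(m)+2\eta\|s\|^2.
$$

The density $s$ is bounded uniformly over histories, and so is $\|s\|$. The function $1/(G'\circ G^{-1})$ is bounded and Lipschitz on the clipping interval. Moreover $|\tilde S(t)-G(\Lambda(t))|\le\sqrt b\,\|\tilde s-s\|$ on $I$. Comparing (2.4) with (2.7), we obtain $\|\tilde\lambda-\lambda\|_I\le C\|\tilde s-s\|$.

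On $\Omega^c$ the loss is bounded, because of the clipping. Finally, $\eta$ and $L^{-1/4}$ are both smaller than every $\operatorname{pen}(m)$. ∎

### 6.4. Proof of Proposition 3

By truncation, we may assume that $f$ is bounded. No constant in this proof depends on $n$.

*Long branches.* For every positive function $U$,

$$
(f(\tau')-f(\tau))^2\ge\big(U(\tau')-U(\tau)\big)\Big(\frac{f(\tau')^2}{U(\tau')}-\frac{f(\tau)^2}{U(\tau)}\Big).
$$

Reversibility therefore gives $\mathcal E(f)\ge-\mathbb E[f^2\mathcal LU/U]$ for $U=2^{A(v)}$.

Let $0<h<v\le a$, and let $B(v,h)$ be the number of branches that span the interval $(v-h,v)$. A move changes $A(v)$ by at most one. By Lemma 2, the moves that increase it have total rate at most $C$.

Cutting a spanning branch at a height in $(v-h,v-h/2)$ and attaching it below $v$ decreases $A(v)$. For each spanning branch, such moves have rate at least

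$$
\rho\,\frac h2\,e^{-\overline\lambda a}\big(1-e^{-\underline\lambda h/2}\big)\ge ch^2.
$$

Thus $-\mathcal LU/U\ge ch^2B(v,h)-C$, and

$$
\mathbb E[B(v,h)f^2]\le Ch^{-2}\big(\mathcal E(f)+\mathbb Ef^2\big).\tag{6.1}
$$

*Many lineages.* A lineage at height $v$ has at least two descendants at height $v-h$, unless it is a spanning branch or the lineage above the root. Hence

$$
2A(v)\le A(v-h)+B(v,h)+1.
$$

Iterate this inequality with $v_j=(a/4)(4/5)^j$ and $h_j=v_j/5$. Since $2^{-j}A(v_j)\le2^{-j}n\to0$, we get

$$
A(a/4)\le1+\sum_{j\ge0}2^{-j-1}B(v_j,h_j).
$$

The series $\sum_j2^{-j}h_j^{-2}$ converges, so (6.1) yields

$$
\mathbb E[A(a/4)f^2]\le C_0\big(\mathcal E(f)+\mathbb Ef^2\big).\tag{6.2}
$$

*Few lineages.* Let $M=\lceil2C_0\rceil$ and $u\in(a/4,a/2)$. On $\{A(u)\le M\}$, the probability $\pi(\Sigma\mid\mathcal F_u)$ is bounded below by a positive constant. On this event, therefore,

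$$
\mathbb E[f^2\mid\mathcal F_u]\le C\big(\operatorname{Var}(f\mid\mathcal F_u)+\mathbb E[\mathbf 1_\Sigma f^2\mid\mathcal F_u]\big).
$$

Apply Lemma 1, take expectations and integrate over $u$. Since $A(u)\le A(a/4)$, we obtain

$$
\mathbb E[f^2\mathbf 1_{A(a/4)\le M}]\le C\big(\mathcal E(f)+\mathbb E[\mathbf 1_\Sigma f^2]\big).
$$

By (6.2), $\mathbb E[f^2\mathbf 1_{A(a/4)>M}]\le\frac12(\mathcal E(f)+\mathbb Ef^2)$. Adding the two bounds shows that

$$
\mathbb Ef^2\le C\big(\mathcal E(f)+\mathbb E[\mathbf 1_\Sigma f^2]\big).
$$

Insert this in (6.2) and use $A(a)\le A(a/4)$. ∎

### 6.5. Proof of Proposition 4

The constants do not depend on $n$, $\omega$ or $\varepsilon$. We write $A_a=A(a)\ge1$.

For any history, Proposition 3 gives $\|e^{x(\mathcal L-\mathbf 1_\Sigma)}\|\le e^{-cx}$ in $L^2(\pi)$. The probability that there is no renewal in an interval of length $x$ is thus at most $e^{-cx}$, and the blocks are finite. From now on, $\lambda$, $\pi$, $q$ and $\mathbb E$ refer to $\lambda^+$.

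*Step 1: deformation of time.* For real $\sigma$, let $W_\sigma$ be the increasing bijection of $[0,\infty)$ that fixes the complement of $I$ and multiplies the odds $y/(1-y)$ by $e^\sigma$ on $I$. On $I$,

$$
W_\sigma'=\frac{e^\sigma}{(1-y+e^\sigma y)^2},
$$

and $W_\sigma$ transforms $y(1-y)$ into $y(1-y)W'_\sigma$.

Consider the model in which the coalescence, recombination and mutation rates at height $t$ are

$$
\lambda_\sigma=\lambda_0W_\sigma'\big(1+\varepsilon(W'_\sigma)^\beta\varphi_\omega\big),\qquad\rho W'_\sigma,\qquad\theta W'_\sigma.\tag{6.3}
$$

If $\sigma=j\pi/\omega$ for an integer $j$, then $\varphi_\omega\circ W_\sigma=(-1)^j(W'_\sigma)^\beta\varphi_\omega$. Model (6.3) is then obtained by applying $W_\sigma^{-1}$ to all heights in the original model, with history $\lambda^+$ for even $j$ and $\lambda^-$ for odd $j$. This transformation preserves renewals and records. Hence

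$$
\text{at }\sigma=j\pi/\omega,\text{ the first record has law }\mathbb Q^+\text{ for even }j\text{ and }\mathbb Q^-\text{ for odd }j.\tag{6.4}
$$

The rates (6.3) extend analytically to small complex $\sigma$. With $r=|\sigma|$, they satisfy

$$
|\lambda_\sigma/\lambda-1|+|W'_\sigma-1|\le C_1r\,\mathbf 1_I.\tag{6.5}
$$

The factor $\varphi_\omega$ in (6.3) is not deformed, which is why this bound is uniform in $\omega$.

Let $\pi_\sigma$, $q_\sigma$ and $Q_\sigma$ be given by the formulas of Section 2.1 with the rates (6.3). Let $M_\sigma(\tau)$ be the total mutation rate of $\tau$. For a block of length $x_*$, put

$$
Z_\sigma=\frac{\pi_\sigma}{\pi}(\tau_0)\prod_{\text{moves}}\frac{q_\sigma}q\prod_{\text{mutations}}W_\sigma'\ \exp\Big(-\int_0^{x_*}(Q_\sigma-Q+M_\sigma-M_0)(\tau_x)\,dx\Big),
$$

where $W'_\sigma$ is evaluated at the height of each mutation. This is an analytic function of $\sigma$. For real $\sigma$, it is the likelihood ratio of the first block. We claim that, for some $r_0>0$,

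$$
\sup_{|\sigma|\le r_0}\mathbb E|Z_\sigma|\le C.\tag{6.6}
$$

*Step 2: the individual factors.* Let $g=|q_\sigma/q-1|$. It vanishes unless the new segment $(u,t)$ meets $I$. In that case, (2.2) and (6.5) give

$$
g\le e^{2C_1r(1+X)}-1,\qquad X=\int_{u\vee a}^tA^-\lambda.
$$

Bound $q$ by the kernel with $\chi=0$. For that kernel, given the cut and the event $t>u\vee a$, the variable $X$ is standard exponential. By Lemma 2, the moves whose new segment meets $I$ have total rate at most

$$
\rho(b-a)A_a+\rho(a+1/\underline\lambda)\le CA_a.
$$

For $C_1r\le1/8$, it follows that

$$
\int g^2\,q(\tau,d\tau')\le Cr^2A_a,\qquad\int g\,q(\tau,d\tau')\le CrA_a.\tag{6.7}
$$

The reverse of a move with $g>0$ deletes a segment that meets $I$. From any tree, such moves have total rate at most $\rho bA_a$. By reversibility, (6.7) and the Cauchy–Schwarz inequality,

$$
\int\pi(d\tau)q(\tau,d\tau')\,g\,|f(\tau)f(\tau')|\le Cr\,\mathbb E[A_af^2].\tag{6.8}
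$$

The branches within $I$ have total length at most $(b-a)A_a$. By the exponential formula for Poisson processes, integrating out the mutations in $|Z_\sigma|$ leaves a factor at most $\exp(Cr\int_0^{x_*}A_a(\tau_x)dx)$.

For the initial tree, (2.1) gives

$$
|\pi_\sigma/\pi|\le\exp\Big(C_1r\Big(A_a+\int_a^\infty\binom A2\lambda\Big)\Big).
$$

Given $A_a$, the integral is a sum of $A_a-1$ independent standard exponential variables. So $\mathbb E|\pi_\sigma/\pi|^2\le\mathbb E2^{A_a}$ for small $r$. A Chernoff bound with parameter $\binom k2/2$, applied to the time needed to fall below $k$ lineages, gives

$$
\pi(A_a\ge k)\le\exp\big(k-\underline\lambda ak(k-1)/4\big).
$$

Therefore

$$
\mathbb E|\pi_\sigma/\pi|^2\le C.\tag{6.9}
$$

*Step 3: integration over the block.* We have $|q_\sigma|\le(1+g)q$ and $\operatorname{Re}Q_\sigma\ge Q-\int g\,q$. The block ends at rate $\mathbf 1_\Sigma$. Expanding in the number of moves and using Step 2, we get

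$$
\mathbb E|Z_\sigma|\le\int_0^\infty\big\langle|\pi_\sigma/\pi|,e^{x\mathcal M}\mathbf 1_\Sigma\big\rangle_\pi\,dx,
$$

where $e^{x\mathcal M}$ is the positive semigroup defined by this expansion and

$$
\mathcal Mf(\tau)=\mathcal Lf(\tau)+\int g\,f(\tau')\,q(\tau,d\tau')+(CrA_a-\mathbf 1_\Sigma)f(\tau).
$$

By (6.8) and Proposition 3, if $r_0$ is small enough and $r\le r_0$,

$$
\langle f,\mathcal Mf\rangle_\pi\le-\mathcal E(f)-\mathbb E[\mathbf 1_\Sigma f^2]+Cr\,\mathbb E[A_af^2]\le-c\,\mathbb Ef^2.
$$

First restrict the expansion to trees with $H\le h$. The corresponding operator is bounded, so its semigroup has norm at most $e^{-cx}$ in $L^2(\pi)$. Now let $h\to\infty$ by monotone convergence and use (6.9). This proves (6.6).

*Step 4: finite differences.* Let $\Phi$ be a function of the record with $|\Phi|\le1$, and put $\phi(\sigma)=\mathbb E[Z_\sigma\Phi]$. By (6.6), Cauchy's formula and Fubini's theorem, $\phi$ is analytic and bounded by $C$ for $|\sigma|<r_0$. Consequently,

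$$
|\phi^{(k)}|\le Ck!\,(2/r_0)^k\qquad\text{on }[0,r_0/2].
$$

Take $k=\lfloor r_0\omega/(2\pi)\rfloor$. We may assume $k\ge1$, since the proposition is otherwise trivial. The $k$th difference of $\phi$ with step $\pi/\omega$ satisfies

$$
\Big|\sum_{j=0}^k(-1)^j\binom kj\phi(j\pi/\omega)\Big|\le C\Big(\frac{2\pi k}{r_0\omega}\Big)^k\le C.
$$

By (6.4), the left-hand side equals $2^{k-1}|\int\Phi\,d\mathbb Q^+-\int\Phi\,d\mathbb Q^-|$. Hence $d_{\rm TV}(\mathbb Q^+,\mathbb Q^-)\le C2^{-k}\le Ce^{-c\omega}$. ∎

## 7. Conclusion

Under the SMC and the SMC′, a $\beta$-Hölder population size history can be estimated from sequences of length $L$ at the rate $(\log L)^{-\beta}$, and no faster. The obstruction is the dating of the nodes. It remains when the topologies and breakpoints are known, and when the number of genomes is arbitrarily large.

Our results leave three points aside. The lower bound uses the Markov property along the sequence, so it does not cover Hudson's exact coalescent with recombination. The constant in the upper bound depends on $n$, unlike the one in the lower bound. Finally, the estimator is designed to establish the rate: its constants have not been calibrated for practical use, and faster rates in fixed parametric families are not excluded.

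## References

[1] Bakry, D., Barthe, F., Cattiaux, P. and Guillin, A. (2008). A simple proof of the Poincaré inequality for a large class of probability measures. *Electron. Commun. Probab.* **13** 60–66.

[2] Bhaskar, A. and Song, Y. S. (2014). Descartes' rule of signs and the identifiability of population demographic models from genomic variation data. *Ann. Statist.* **42** 2469–2493.

[3] Epstein, C. L. and Schotland, J. (2008). The bad truth about Laplace's transform. *SIAM Rev.* **50** 504–520.

[4] Gattepaille, L., Günther, T. and Jakobsson, M. (2016). Inferring past effective population size from distributions of coalescent times. *Genetics* **204** 1191–1206.

[5] Goldenshluger, A. and Spokoiny, V. (2004). On the shape-from-moments problem and recovering edges from noisy Radon data. *Probab. Theory Related Fields* **128** 123–140.

[6] Hudson, R. R. (1983). Properties of a neutral allele model with intragenic recombination. *Theor. Popul. Biol.* **23** 183–201.

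[7] Johndrow, J. E. and Palacios, J. A. (2019). Exact limits of inference in coalescent models. *Theor. Popul. Biol.* **125** 75–93.

[8] Kim, J., Mossel, E., Rácz, M. Z. and Ross, N. (2015). Can one hear the shape of a population history? *Theor. Popul. Biol.* **100** 26–38.

[9] Kim, Y., Koehler, F., Moitra, A., Mossel, E. and Ramnarayan, G. (2020). How many subpopulations is too many? Exponential lower bounds for inferring population histories. *J. Comput. Biol.* **27** 613–625.

[10] Li, H. and Durbin, R. (2011). Inference of human population history from individual whole-genome sequences. *Nature* **475** 493–496.

[11] Marjoram, P. and Wall, J. D. (2006). Fast "coalescent" simulation. *BMC Genet.* **7** 16.

[12] McVean, G. A. T. and Cardin, N. J. (2005). Approximating the coalescent with recombination. *Philos. Trans. R. Soc. B* **360** 1387–1393.

[13] Myers, S., Fefferman, C. and Patterson, N. (2008). Can one learn history from the allelic spectrum? *Theor. Popul. Biol.* **73** 342–348.

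[14] Reynaud-Bouret, P. and Schbath, S. (2010). Adaptive estimation for Hawkes processes; application to genome analysis. *Ann. Statist.* **38** 2781–2822.

[15] Röckner, M. and Wang, F.-Y. (2001). Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.* **185** 564–603.

[16] Schiffels, S. and Durbin, R. (2014). Inferring human population size and separation history from multiple genome sequences. *Nat. Genet.* **46** 919–925.

[17] Speidel, L., Forest, M., Shi, S. and Myers, S. R. (2019). A method for genome-wide genealogy estimation for thousands of samples. *Nat. Genet.* **51** 1321–1329.

[18] Terhorst, J., Kamm, J. A. and Song, Y. S. (2017). Robust and scalable inference of population history from hundreds of unphased whole genomes. *Nat. Genet.* **49** 303–309.

[19] Terhorst, J. and Song, Y. S. (2015). Fundamental limits on the accuracy of demographic inference based on the sample frequency spectrum. *Proc. Natl. Acad. Sci. USA* **112** 7677–7682.
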